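\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\title{Exit rate of the Langevin process in a harmonic potential:\\ an exact solution for every friction and every barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Langevin process in a one-dimensional harmonic potential, absorbed when its position reaches a given level. Its survival probability decays like $\ee^{-\lambda_0t}$, where $\lambda_0$ is both the exit rate of the quasi-stationary distribution and the persistence exponent of the stationary position process. This rate was known exactly for a single damping ratio, with the barrier at the bottom of the well. We determine it for all frictions, frequencies and levels. It is given by the rightmost pole of the unique solution of an explicit scalar difference equation of discrete Painlev\'e type.
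\end{abstract}

\section{Introduction}

The thermal motion of a particle attached to a spring is described by the Langevin dynamics
\begin{equation}\label{eq:langevin}
\left\{\begin{aligned}
&\dd q_t=p_t\,\dd t,\\
&\dd p_t=-\omega^2q_t\,\dd t-\gamma p_t\,\dd t+\dd B_t,
\end{aligned}\right.
\end{equation}
where $\omega>0$ is the frequency, $\gamma>0$ is the friction and $B$ is a Brownian motion. The intensity of the noise has been set to one by a choice of the unit of length. The same equation governs a noisy RLC circuit. Given a level $\ell\in\R$, let $\tau$ be the first time at which $q_t\le\ell$. The first passage problem for such second-order dynamics was left open by Wang and Uhlenbeck~\cite{WU} in 1945. It is also the simplest case with differentiable paths of the level-crossing problem of Rice~\cite{Rice}, see~\cite{Sle,BL}. The most basic characteristic of $\tau$ is the rate
\[
\lambda_0=-\lim_{t\to\infty}\frac1t\log\PP(\tau>t),
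\]
which is called the persistence exponent~\cite{BMS}. It is also the exit rate of the quasi-stationary distribution (QSD) in the cylinder $(\ell,\infty)\times\R$.

Exact results are scarce. Without inertia, the problem is solved by parabolic cylinder functions~\cite{DS}. Without the spring, the dynamics is translation invariant, and the problem was solved by McKean~\cite{McK} for $\gamma=0$ and by Marshall and Watson~\cite{MW} for $\gamma>0$. When both are present, the only solved case that we know of is that of Wong~\cite{Wong}, namely $3\gamma^2=16\omega^2$ and $\ell=0$, where $q_t$ is a rescaled time change of McKean's process. For other parameters there are comparison bounds~\cite{Sle}, boundary layer expansions~\cite{HDL} and approximation schemes~\cite{VSS,BMS}. Exactly known exponents are in fact rare among all differentiable stationary Gaussian processes. The other notable example has a hyperbolic secant as its covariance~\cite{PS,FTZ}.

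In this work we determine $\lambda_0$ for all $\gamma$, $\omega$ and $\ell$. Set
\begin{equation}\label{eq:param}
\beta=\frac\gamma2,\qquad \alpha=\sqrt{\beta^2-\omega^2}\in[0,\beta)\cup\mathrm{i}\R_+,\qquad \nu=\frac{\omega^2\ell}{\sqrt2}.
\end{equation}
We show that the equation
\[
\left(\frac{c(x+\alpha)-c(x-\alpha)}{2\alpha}+\nu\right)\left(\frac{c(x+\beta)-c(x-\beta)}{2\beta}-\nu\right)=x
\]
has a unique solution with a prescribed behavior at $+\infty$, and that the rightmost pole of this solution is $-\beta-\lambda_0$.

Our starting point is the approach to QSDs of Leli\`evre, Ramil and Reygner~\cite{LRR1}. A Gaussian upper bound makes the absorbed Langevin semigroup compact, the Krein--Rutman theorem yields a spectral gap, and the adjoint semigroup is again of Langevin type. We use this idea twice. Applied to~\eqref{eq:langevin}, it describes long times. Applied after a self-similar change of variables, it describes the absorbed density near the grazing point $(q,p)=(\ell,0)$. This allows us to define the weight $k(t)$ of the paths that leave the grazing point and return to it at time $t$. We then prove that $k$ satisfies a closed quadratic equation, and $c$ is its Laplace transform.

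Several ingredients have antecedents. QSDs for Langevin processes in unbounded domains are constructed in~\cite{GNW}. For the integrated Brownian motion, the limit at the grazing point goes back to~\cite{McK,GJW}, and~\cite{KW} gives a recent analytic study of this singularity. Proposition~\ref{prop:var} below is an analogue of Hadamard's variation formula and of the integration by parts formulas of Zambotti~\cite{Zam}. Obtaining a nonlinear equation as the compatibility condition of linear ones is the usual mechanism of integrable systems, and the equation above has the form of a non-autonomous lattice potential KdV equation~\cite{NC}. To our knowledge, its connection with~\eqref{eq:langevin} is new.

\medskip\textbf{Outline of the article.} The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:proofs} contains the proofs.

\medskip\textbf{Notation.} Points of $\R^2$ are written $z=(q,p)$, with Euclidean norm $\|z\|$, and $R(q,p)=(q,-p)$. The positive constants $C$ and $c$ in estimates may change from line to line. We also use the following conventions.
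\begin{itemize}
\item $u*v(t)=\int_0^tu(s)v(t-s)\,\dd s$.
\item $\fp\int$ is Hadamard's finite part: one removes $\varepsilon$-neighborhoods of the singular endpoints, discards the terms in $\varepsilon^{-1/2}$ and $\varepsilon^{-3/2}$, and lets $\varepsilon\to0$.
\item For $\xi\in\mathbb{C}$, $S_\xi(t)=\sinh(\xi t)/\xi$ and $\Delta_\xi u(x)=(u(x+\xi)-u(x-\xi))/(2\xi)$, with $S_0(t)=t$ and $\Delta_0u=u'$.
\end{itemize}

\section{Main results}\label{sec:main}

For comparison, Section~\ref{sec:over} recalls the solution of the overdamped problem. Section~\ref{sec:analytic} gathers general properties of the absorbed process. Our results are in Section~\ref{sec:results}.

\subsection{The overdamped case}\label{sec:over}

Let $\dd\overline q_t=-a\overline q_t\,\dd t+\sqrt{2a}\,\dd B_t$ be absorbed at the level $\xi$. By~\cite{DS}, its exit rate is the smallest $\lambda>0$ such that $D_{\lambda/a}(\xi)=0$, where $D_s$ is the parabolic cylinder function. By the three-term recurrence for $D_s$, the function $y(x)=xD_{-x/a-1}(\xi)/(\sqrt a\,D_{-x/a}(\xi))$ satisfies
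\begin{equation}\label{eq:over}
\big(y(x+a)+\xi\sqrt a\big)\,y(x)=x .
\end{equation}
Thus the exit rate is read off from the rightmost pole of a special function that solves a nonlinear difference equation. We will see that this remains true in the presence of inertia.

\subsection{Analytical properties of the absorbed process}\label{sec:analytic}

From now on we translate the position by $\ell$. The process $Z_t=(q_t,p_t)$ then has drift $-\omega^2(q+\ell)-\gamma p$ in the momentum, and $\tau$ is its exit time from $D=(0,\infty)\times\R$. Its law is denoted by $\PP_z$. We write $\PP^0_z$ for the law of the Kolmogorov process, which corresponds to $\gamma=\omega=0$ and has the transition density
\[
\mathrm p^0_t(z,z')=\frac{\sqrt3}{\pi t^2}\exp\Big(-\frac{6}{t^3}\Big(q'-q-t\,\frac{p+p'}2\Big)^2-\frac{(p'-p)^2}{2t}\Big).
\]

By~\cite[Theorem 2.20]{LRR2}, a Langevin process with a smooth force and any real friction, absorbed outside $(0,M)\times\R$, has a smooth and positive transition density in this set, and this density solves the two Kolmogorov equations. As $M\to\infty$, these densities increase and remain below the free Gaussian density. By hypoellipticity~\cite{Hor}, they converge with all their derivatives. The process absorbed outside $D$ therefore has a smooth positive density $\mathrm p^D_t(z,z')$ on $\R_+^*\times D\times D$, which solves the same equations. Its semigroup is denoted by $P^D_t$.

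Let $A=\gamma^2-2\omega^2=2(\alpha^2+\beta^2)$, and
\[
V(z)=\frac A2p^2+\frac{\omega^4}2(q+\ell)^2,\qquad U(z)=\frac\gamma2p^2+\omega^2(q+\ell)p+\frac{\gamma\omega^2}2(q+\ell)^2 .
\]
Note that $V(0)=\nu^2$ and $U+U\circ R\ge0$. The Girsanov theorem and It\^o's formula give
\begin{equation}\label{eq:gauge}
\mathrm p^D_t(z,z')=\ee^{\beta t+U(z)-U(z')}g_t(z,z'),
\end{equation}
where the kernel $g_t$ is defined by
\[
g_tf(z):=\int_Dg_t(z,z')f(z')\,\dd z'=\EE^0_z\Big[\ee^{-\int_0^tV(Z_s)\dd s}f(Z_t)\one_{\tau>t}\Big].
\]
It satisfies the Chapman--Kolmogorov relation, and the backward equation associated with
\[
\mathcal L=p\,\partial_q+\tfrac12\partial_p^2-V .
\]
The time reversal of the Kolmogorov process with respect to the Lebesgue measure is its image under $R$, and $V\circ R=V$. Hence
\begin{equation}\label{eq:sym}
g_t(z,z')=g_t(Rz',Rz).
\end{equation}
The kernel obtained for $V=0$ is denoted by $g^0_t$.

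The invariant law $\pi$ of $Z$ is the Gaussian measure with density proportional to $\ee^{-U-U\circ R}$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the scalar product and the norm of $\mathrm L^2(D,\pi)$. The next statement adapts the results of~\cite{LRR1} to the half-line.

\begin{proposition}[Spectral gap]\label{prop:gap}
There exist $0<\lambda_0<\lambda_1$ and a positive function $\phi\in\mathrm L^2(D,\pi)$, bounded on bounded sets, such that for $t\ge1$ and $f\in \mathrm L^2(D,\pi)$,
\[
P^D_tf=\ee^{-\lambda_0t}\langle\phi\circ R,f\rangle\,\phi+O\big(\ee^{-\lambda_1t}\|f\|_2\big),
\]
both in $\mathrm L^2(D,\pi)$ and uniformly on bounded subsets of $D$.
\end{proposition}

In particular, $\PP_z(\tau>t)\sim C(z)\ee^{-\lambda_0t}$ for every $z\in D$, and similarly under the stationary law. Once normalized, $(\phi\circ R)\,\pi$ is a QSD with exit rate $\lambda_0$.

\subsection{Determination of the exit rate}\label{sec:results}

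The results of this section hold for all $\gamma>0$, $\omega>0$ and $\ell\in\R$. Recall the parameters~\eqref{eq:param}. Let $\mathcal A$ be the set of functions which, for $\operatorname{Re}x$ large, have the form
\[
c(x)=\frac23(x+\nu^2)^{3/2}+\int_0^\infty\ee^{-xt}u(t)\,\dd t,
\]
where $u$ is measurable and $|u(t)|\le Ct^{-1/2}\ee^{Ct}$ for some $C$.

\begin{theorem}[Exact exit rate]\label{thm:main}
The equation
\begin{equation}\label{eq:main}
\big(\Delta_\alpha c(x)+\nu\big)\big(\Delta_\beta c(x)-\nu\big)=x
\end{equation}
has a unique solution $c\in\mathcal A$. It extends to a meromorphic function on $\mathbb C$, and has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item The point $-\beta-\lambda_0$ is a simple pole of $c$, and all other poles have a strictly smaller real part.
\item The function $\Delta_\alpha c+\nu$ is analytic on $[-\lambda_0,\infty)$, and $-\lambda_0$ is its largest real zero.
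\end{enumerate}
\end{theorem}

In the time variable, \eqref{eq:main} becomes a Volterra equation of the second kind, which can be solved by marching from $t=0$. Note that $S_\alpha+S_\beta>0$ on $(0,\infty)$, even when $\alpha$ is imaginary.

\begin{theorem}[Volterra form]\label{thm:volterra}
There is a unique function $K$ on $(0,\infty)$ such that $t^{1/2}(K-t^{-5/2})$ is measurable and bounded on bounded intervals, and
\begin{equation}\label{eq:volterra}
(S_\alpha+S_\beta)K=2t^{-3/2}+t^{-1/2}*\Big(\frac1{2\pi}K_\alpha*K_\beta+\frac{\nu}{\sqrt\pi}(K_\alpha-K_\beta)\Big),\qquad K_\xi:=S_\xi K-t^{-3/2}.
\end{equation}
It is positive, and there exists $C_*>0$ such that, as $t\to\infty$,
\[
K(t)=C_*\,\ee^{(\nu^2-\beta-\lambda_0)t}\big(1+O(\ee^{-(\lambda_1-\lambda_0)t})\big).
\]
\end{theorem}

\begin{remark}[Discrete Painlev\'e equations]
Let $a=\beta-\alpha$ and $b=\beta+\alpha$ be the two relaxation rates of the oscillator, and let $y=\Delta_\alpha c+\nu$. When $b=2a$ and when $b=3a$, equation~\eqref{eq:main} reads respectively
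\[
y(x)\big(y(x+a)+y(x)+y(x-a)-6\nu\big)=3x,\qquad y(x)\big(y(x+a)+y(x-a)-4\nu\big)=2x .
\]
These are two classical forms of the discrete Painlev\'e~I equation~\cite{GR}. When $b=3a$ and $\nu=0$, the second one is a linear equation for $y(x)y(x+a)$, which explains why Wong's case is elementary. One finds
\[
K(t)=\Big(\frac a{\sinh at}\Big)^{5/2},\qquad y(x)=\sqrt{2a}\,\frac{\Gamma(\frac x{2a}+\frac34)}{\Gamma(\frac x{2a}+\frac14)},\qquad\lambda_0=\frac a2 .
\]
This is only a consistency check, since the value of $\lambda_0$ in this case is used in our proof. Formally, when $b\to\infty$ one has $\Delta_\alpha c(x)\approx\Delta_\beta c(x+a)$, and~\eqref{eq:main} reduces to~\eqref{eq:over}. We do not study this limit.
\end{remark}

\begin{remark}[Critical damping]
For $\gamma=2$, $\omega=1$ and $\ell=0$, equation~\eqref{eq:main} is the delay differential equation
\[
c'(x)\big(c(x+1)-c(x-1)\big)=2x,
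\]
of the type considered in~\cite{QCS}, and $-\lambda_0$ is the largest critical point of $c$. Equation~\eqref{eq:volterra} generates the expansion $K(t)=t^{-5/2}(1-\frac1{12}t^2+\frac{11}{4320}t^4+\dots)$. A numerical evaluation, which is not certified and is not used below, gives $\lambda_0\approx0.317$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} determines the rate $\lambda_0$. We do not obtain a closed formula for the whole law of $\tau$ from a given starting point.
\end{remark}

\section{Proofs}\label{sec:proofs}

Proposition~\ref{prop:gap} is proved in Section~\ref{sec:gap}. In Section~\ref{sec:corner} we construct the function $k$. Section~\ref{sec:var} establishes a variation formula, from which the equation for $k$ is derived in Section~\ref{sec:quad}. Theorems~\ref{thm:main} and~\ref{thm:volterra} are deduced in Section~\ref{sec:end}.

\subsection{Proof of Proposition~\ref{prop:gap}}\label{sec:gap}

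In the stationary regime, $(Z_0,Z_t)$ is a non-degenerate Gaussian vector. In canonical coordinates, its density with respect to $\pi\otimes\pi$ is a product of two Mehler kernels with correlations in $(-1,1)$, so it is square integrable. This density dominates the kernel of $P^D_t$. Thus $P^D_t$ is a Hilbert--Schmidt contraction of $\mathrm L^2(D,\pi)$ with a positive kernel. By~\eqref{eq:gauge} and~\eqref{eq:sym}, its adjoint is $f\mapsto(P^D_t(f\circ R))\circ R$.

We use the Krein--Rutman theorem in the form due to Jentzsch~\cite[Theorem V.6.6]{Sch}. The spectral radius of a compact operator on $\mathrm L^2$ with a positive kernel is a positive eigenvalue, its eigenspace is spanned by a positive function, and all other eigenvalues have a smaller modulus. Let $\phi$ be this function for $P^D_1$, normalized by $\langle\phi,\phi\circ R\rangle=1$.

Since $P^D_t$ commutes with $P^D_1$, we have $P^D_t\phi=m(t)\phi$ with $m$ multiplicative. Moreover $0<m(t)<1$, because $\pi$ is invariant and absorption has positive probability. Hence $m(t)=\ee^{-\lambda_0t}$ with $\lambda_0>0$. The orthogonal complement of $\phi\circ R$ is invariant under the semigroup and does not contain $\phi$. The spectral radius of $P^D_1$ on this subspace is therefore smaller than $\ee^{-\lambda_0}$, and Gelfand's formula gives the estimate in $\mathrm L^2$.

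Finally, under $\PP_z$ the law of $Z_1$ is Gaussian, with a covariance smaller than that of $\pi$. Its density with respect to $\pi$ is thus bounded in $\mathrm L^2(\pi)$ when $z$ is bounded. Writing $P^D_t=P^D_1P^D_{t-1}$ and $\phi=\ee^{\lambda_0}P^D_1\phi$, we obtain the pointwise statements. \qed

\subsection{Limits at the grazing point}\label{sec:corner}

Let $\delta_r(q,p)=(r^3q,rp)$. Brownian scaling gives $g^0_{r^2t}(\delta_rz,\delta_rz')=r^{-4}g^0_t(z,z')$. We set
\[
|z|=\max(|q|^{1/3},|p|),\qquad\|z\|_t=\|\delta_{1/\sqrt t}\,z\|,\qquad w_t(z)=\min\big(1,|z|/\sqrt t\big)^{1/2},\qquad w=w_1,
\]
and
\[
E_t(z)=t^{-9/4}\,w_t(z)\,\ee^{-c\|z\|_t^2},
\]
where $c>0$ is a small constant which may be decreased finitely many times. Relations between kernels that hold almost everywhere are extended by continuity without further mention.

\begin{lemma}[Kolmogorov process]\label{lem:kolmo}
\leavevmode
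\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\varepsilon>0$, there exist $C,c>0$ such that for all $t>0$ and $z,z'\in D$,
\[
g^0_t(z,z')\le Ct^{-2}w_t(z)w_t(z')\,\ee^{\varepsilon\|z\|_t^2-c\|z'\|_t^2}.
\]
\item There exist positive functions $H$ and $n^0_t$ on $D$ such that for all $t>0$ and $z,z'\in D$,
\[
\lim_{r\to0}r^{-1/2}g^0_t(\delta_rz,z')=H(z)\,n^0_t(z').
\]
Moreover $H\circ\delta_r=r^{1/2}H$, $n^0_{r^2t}\circ\delta_r=r^{-9/2}n^0_t$ and $n^0_t\le CE_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} Fix $s>0$. Under $\PP^0$, let $(x_u,v_u)=\delta_{(s\ee^u)^{-1/2}}Z_{s(\ee^u-1)}$. Then $\dd x=(v-\frac32x)\dd u$ and $\dd v=-\frac12v\,\dd u+\dd B'$ for a Brownian motion $B'$. Hence $(x,v-\frac32x)$ is the process~\eqref{eq:langevin} with $\gamma=2$ and $\omega^2=3/4$. It is classical that $\PP^0_z(\tau>t)$ is of order $t^{-1/4}$ as $t\to\infty$, see~\cite{McK,GJW}. The exit rate of this process at the level $0$ is therefore $1/4$.

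Proposition~\ref{prop:gap} now provides a Gaussian measure $\pi^0$, a positive function $H$ bounded on bounded sets, a number $\varepsilon_0>0$ and a continuous linear form $\psi$ on $\mathrm L^2(D,\pi^0)$ with positive density, such that for $t\ge2s$,
\begin{equation}\label{eq:lamperti}
\EE^0_{\delta_{\sqrt s}z}\big[f(\delta_{1/\sqrt{s+t}}\,Z_t)\one_{\tau>t}\big]=\Big(\frac s{s+t}\Big)^{1/4}\Big(H(z)\psi(f)+O\Big(\Big(\frac s{s+t}\Big)^{\varepsilon_0}\|f\|_{\mathrm L^2(\pi^0)}\Big)\Big),
\end{equation}
uniformly for $z$ in bounded subsets of $D$.

\step{2} We prove (i), for which we may assume that $t=1$. Let $c_0>0$ be small. We have
\[
\EE^0_z\big[\ee^{c_0\|Z_{1/4}\|^2}\one_{\tau>1/4}\big]\le C|z|^{1/2}\qquad\text{for }|z|\le1.
\]
For $|z|^2\le1/8$ this follows from~\eqref{eq:lamperti} with $s=|z|^2$ and $t=1/4$, and otherwise it is a Gaussian moment bound. For fixed $t$ and $\varepsilon>0$, the free density satisfies
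\begin{equation}\label{eq:free}
\mathrm p^0_t(y,y')\le C\ee^{\varepsilon\|y\|^2-c\|y'\|^2}.
\end{equation}
It follows that $g^0_{1/2}(z,y)\le Cw(z)\ee^{-c\|y\|^2}$ for $|z|\le1$.

For such $z$, write $g^0_1(z,z')=\int g^0_{1/2}(z,y)g^0_{1/2}(y,z')\dd y$. We bound the second factor by the same estimate and~\eqref{eq:sym} if $|z'|\le1$, and by~\eqref{eq:free} otherwise. This gives (i) for $|z|\le1$. The case $|z|>1\ge|z'|$ follows by~\eqref{eq:sym}, and the case $|z|,|z'|>1$ follows from~\eqref{eq:free}.

\step{3} Apply~\eqref{eq:lamperti} with $s=r^2$, $t=1-r^2$ and $f=g^0_{1+r^2}(\cdot,z')$. This function converges boundedly to $g^0_1(\cdot,z')$ as $r\to0$. We obtain the limit in (ii) for $t=2$, with $n^0_2(z')=\psi(g^0_1(\cdot,z'))>0$. Replacing $z$ by a dilate of $z$ in this limit shows that $H$ is homogeneous. The other values of $t$ follow by scaling, and the bound on $n^0_t$ follows from (i).
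\end{proof}

\begin{lemma}[Short times]\label{lem:short}
There exists $t_0>0$ such that for $t\le t_0$, $|z|\le\sqrt t$ and $z'\in D$,
\[
\big|\ee^{\nu^2t}g_t(z,z')-g^0_t(z,z')\big|\le Ct^2\,|z|^{1/2}E_t(z').
\]
\end{lemma}

\begin{proof}
By scaling we may replace the time $t$ by $1$ and the potential $V-\nu^2$ by $V_t=t(V\circ\delta_{\sqrt t}-\nu^2)$, which satisfies $|V_t(y)|\le Ct^2(1+\|y\|^2)$. Given $c_1>0$, for $t$ small enough, Jensen's inequality gives
\[
\Big|\ee^{-\int_0^1V_t(Z_s)\dd s}-1\Big|\le Ct^2\,\ee^{c_1\int_0^1\|Z_s\|^2\dd s}\le Ct^2\int_0^1\ee^{c_1\|Z_s\|^2}\dd s .
\]
It is thus enough to show that for $c_1$ small, uniformly in $s\in(0,1)$ and $|z|\le1$,
\begin{equation}\label{eq:conv}
\int_Dg^0_s(z,y)\,\ee^{c_1\|y\|^2}g^0_{1-s}(y,z')\,\dd y\le Cw(z)w(z')\ee^{-c\|z'\|^2}.
\end{equation}
We first note that for $c_2>0$ small, $s\le1$ and $|z|\le1$,
\begin{equation}\label{eq:moment}
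\int_Dg^0_s(z,y)\,w(y)\,\ee^{c_2\|y\|^2}\dd y\le Cw(z).
\end{equation}
If $s\le|z|^2$, this holds for the free process, by scaling and the Cauchy--Schwarz inequality. If $s\ge|z|^2$, Lemma~\ref{lem:kolmo}(i) bounds the integral by $Cw_s(z)s^{1/4}=C|z|^{1/2}$.

For $s\le1/2$, we obtain~\eqref{eq:conv} by applying Lemma~\ref{lem:kolmo}(i) to $g^0_{1-s}$ with a small $\varepsilon$, and then~\eqref{eq:moment}. For $s\ge1/2$, the same lemma gives $g^0_s(z,y)\ee^{c_1\|y\|^2}\le Cw(z)w(y)\ee^{-c\|y\|^2}$. The integral of $w(y)\ee^{-c\|y\|^2}g^0_{1-s}(y,z')$ is at most $Cw(z')$ if $|z'|\le1$, by~\eqref{eq:sym} and~\eqref{eq:moment}. If $|z'|>1$, it is at most $\EE^0_{Rz'}[\ee^{-c\|Z_{1-s}\|^2}]\le C\ee^{-c'\|z'\|^2}$ with $c'>0$.
\end{proof}

We decrease $t_0$ so that $\ee^{|U|+|U\circ R|}\ee^{-c\|\cdot\|_t^2}\le C\ee^{-c\|\cdot\|_t^2/2}$ for $t\le t_0$. Since the free density of $Z_t$ is bounded when $t$ is bounded below, \eqref{eq:gauge} also gives
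\begin{equation}\label{eq:crude}
g_t(y,y')\le C_\eta\,\ee^{U(y')-U(y)}\qquad\text{for }t\ge\eta>0 .
\end{equation}

\begin{proposition}[The functions $n$ and $k$]\label{prop:corner}
For a suitable normalization of $H$, which does not depend on $\gamma,\omega,\ell$, the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item There exist positive functions $n_t(z')$ and $k(t)$ such that for $t>0$ and $z,z'\in D$,
\[
\lim_{r\to0}r^{-1/2}g_t(\delta_rz,z')=H(z)n_t(z'),\qquad\lim_{r\to0}r^{-1/2}n_t(\delta_rz')=H(Rz')k(t).
\]
\item For $s,t>0$, $n_{s+t}(z')=\int_Dn_s(y)g_t(y,z')\dd y$ and $k(s+t)=\int_Dn_s(y)n_t(Ry)\dd y$.
\item Let $T>0$. For $t\le T$, $z'$ in a bounded subset of $D$ and $|z|^2\le\min(t,t_0/3)$,
\begin{gather*}
g_t(z,z')\le C|z|^{1/2}E_t(z'),\qquad n_t(z')\le CE_t(z'),\qquad|n_t(z')-n^0_t(z')|\le CtE_t(z'),\\
|\ee^{\nu^2t}k(t)-t^{-5/2}|\le Ct^{-1/2}.
\end{gather*}
\item The function $k$ is locally Lipschitz on $(0,\infty)$, and there exists $C_*>0$ such that, as $t\to\infty$,
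\[
k(t)=C_*\ee^{-(\beta+\lambda_0)t}+O(\ee^{-(\beta+\lambda_1)t}).
\]
\end{enumerate}
Items {\rm(i)--(iii)} also hold for $\gamma=\omega=\ell=0$, with $n=n^0$ and $k(t)=t^{-5/2}$.
\end{proposition}

\begin{proof}
\step{1} For $t\le t_0$, the bound on $g_t$ in (iii) follows from Lemmas~\ref{lem:kolmo} and~\ref{lem:short}, and holds for all $z'\in D$. For $t\in[t_0,T]$, let $\eta=t_0/3$. We write $g_t=g_\eta g_{t-\eta}$ if $|z'|^2>\eta$, and $g_t=g_\eta g_{t-2\eta}g_\eta$ otherwise. The short-time bound, \eqref{eq:sym} and~\eqref{eq:crude} then give $g_t(z,z')\le Cw(z)w(z')$, as required.

\step{2} Fix $t,z,z'$ and let $\eta<\min(t_0,t/2)$. In
\[
r^{-1/2}g_t(\delta_rz,z')=\int_Dr^{-1/2}g_\eta(\delta_rz,y)\,g_{t-\eta}(y,z')\,\dd y,
\]
we replace $g_\eta$ by $\ee^{-\nu^2\eta}g^0_\eta$. By Lemma~\ref{lem:short} and~\eqref{eq:crude}, the error is $O(\eta^{7/4})$ for all small $r$. By dominated convergence, the new integral converges as $r\to0$ to $H(z)$ times a number that does not depend on $z$. Letting $\eta\to0$, we obtain the first limit in (i).

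The bounds on $g_t$ and on $\ee^{\nu^2t}g_t-g^0_t$ pass to the limit. They give the bounds on $n_t$ in (iii), which hold on all of $D$ when $t\le t_0$. The first identity in (ii) follows by dominated convergence for $s\le t_0$, and then by Tonelli's theorem for all $s$. For small $t$, $n_t$ is not identically zero, by comparison with $n^0_t$. Since $g>0$, it follows that $n_t>0$ for all $t$.

By (ii) and~\eqref{eq:crude}, $n_t\le C_t\,\ee^{U}$. Using~\eqref{eq:sym} and dominated convergence, we get for small $\eta$
\[
r^{-1/2}n_t(\delta_rz')=\int_Dn_{t-\eta}(y)\,r^{-1/2}g_\eta(\delta_rRz',Ry)\,\dd y\ \longrightarrow\ H(Rz')\int_Dn_{t-\eta}(y)n_\eta(Ry)\,\dd y .
\]
This is the second limit in (i), and the second identity in (ii) follows from Tonelli's theorem. When $V=0$, scaling shows that $k(t)$ is a multiple of $t^{-5/2}$. We multiply $H$ by the constant which makes it equal to $t^{-5/2}$. The last bound in (iii) is then obtained by taking both limits in Lemma~\ref{lem:short} if $t\le t_0$, and in the bound on $g_t$ otherwise.

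\step{3} Let $\eta=t_0$ and $f(y)=\ee^{U(y)}n_\eta(Ry)$, which is positive and bounded. By (ii) and~\eqref{eq:gauge}, for $t>2\eta$, $k(t)$ is a constant multiple of $\ee^{-\beta t}\langle f\circ R,P^D_{t-2\eta}f\rangle$. The asymptotics in (iv) follow from Proposition~\ref{prop:gap}.

For $v\in\R^3$, let $g^v$ be the kernel associated with the potential $v_1p^2+v_2q^2+v_3q$. When $v$ lies in the open convex set $\{v_2>0,\ v_1>-\sqrt{2v_2}\}$, this potential equals $V-\nu^2$ for some $\gamma,\omega>0$ and $\ell\in\R$. The double limit in (i) for $g^v_1$ then defines a finite number $\mathcal K(v)$. The function $\mathcal K$ is convex, because $g^v_1(z,z')$ is convex in $v$. It is therefore locally Lipschitz. By scaling,
\[
k(t)=t^{-5/2}\ee^{-\nu^2t}\,\mathcal K\big(\tfrac12At^2,\tfrac12\omega^4t^4,\omega^4\ell t^{5/2}\big),
\]
so $k$ is locally Lipschitz.
\end{proof}

\subsection{A variation formula}\label{sec:var}

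In this section we also allow $\gamma=\omega=\ell=0$. We write $n_t(f)=\int_Dn_tf$ and $p_\pm=\max(\pm p,0)$. We need two preliminary estimates.

\begin{lemma}[Interior estimates]\label{lem:interior}
Let $0<\varrho\le1/(1+\|z\|)$, and let $u$ solve $\partial_\sigma u=\mathcal Lu$ in the cylinder
\[
\big\{(\sigma+\varrho^2s,\ q-\varrho^2sp+\varrho^3x,\ p+\varrho v):\ |s|,|x|,|v|<1\big\}.
\]
Then $|\partial_q^i\partial_p^ju(\sigma,z)|\le C_{i,j}\,\varrho^{-3i-j}\sup|u|$, where the supremum is taken over the cylinder.
\end{lemma}

\begin{proof}
In the variables $(s,x,v)$, the equation reads $(\partial_s-v\partial_x-\frac12\partial_v^2)u=-\widetilde Vu$, where $\widetilde V$ is a polynomial with uniformly bounded coefficients. The claim follows by iterating H\"ormander's subelliptic estimate~\cite{Hor} for the fixed operator on the left.
\end{proof}

\begin{lemma}[Bounds near the wall]\label{lem:wall}
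Let $f\in\mathcal C^\infty_c(D)$, $T>0$ and $u(\sigma,z)=g_\sigma f(z)$. Then $|u|\le C\ee^{-U(z)-c\|z\|^2}$ on $(0,T]\times D$. Moreover, there exists $q_0>0$ such that, in the strip $0<q<q_0$, the extension of $u$ by zero to $\sigma\le0$ is a smooth solution of $\partial_\sigma u=\mathcal Lu$, and
\[
|u(\sigma,z)|\le C|z|^{1/2}\,\ee^{-c\,p_-^3/q}\qquad\text{for }\sigma\le T.
\]
\end{lemma}

\begin{proof}
Let $\overline u=\ee^Uu=\ee^{-\beta\sigma}P^D_\sigma(\ee^Uf)$. Then $|\overline u|\le C\,\PP_z(Z_\sigma\in\operatorname{supp}f)$, which gives the first bound since $Z$ is Gaussian with an invertible linear flow.

Choose $q_0$ small, with $\operatorname{supp}f\subset\{q\ge2q_0\}$. For $z$ in the strip and $\sigma$ small, the mean of $Z_\sigma$ stays at a positive distance from $\operatorname{supp}f$, uniformly in $z$, and its variance is $O(\sigma)$. Hence $|\overline u|\le C\sigma$ in the strip. The extension by zero is thus a distributional solution, and it is smooth by hypoellipticity.

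Next, $|\overline u|\le C|z|^{1/2}$ in the strip. For $|z|^2\le\min(\sigma,t_0/3)$ this follows from Proposition~\ref{prop:corner}(iii), because $E_\sigma$ is bounded on $\operatorname{supp}f$ uniformly in $\sigma$. Otherwise it follows from $|\overline u|\le C\sigma$.

It remains to consider $p<0$ with $|p|^3\ge q$. Let $\theta$ be the first time at which $|p_s-p|=|p|/2$. Until time $\theta$, the position decreases at speed at least $|p|/2$. The path therefore stays in the strip, where $f=0$, and $\theta<\tau$ implies $\theta\le2q/|p|$. By the strong Markov property,
\[
|\overline u(\sigma,z)|\le C|z|^{1/2}\,\PP_z(\theta<\tau).
\]
On $\{\theta<\tau\}$, the drift changes the momentum before time $\theta$ by at most $C(1+|p|)q/|p|$. This is less than $|p|/4$ if $q_0$ is small, because $|p|\ge q^{1/3}$. Thus $|B|$ reaches $|p|/4$ before time $2q/|p|$, an event of probability at most $2\ee^{-|p|^3/(64q)}$. We conclude by noting that $U$ is bounded below in the strip.
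\end{proof}

Let $h$ be a real solution of
\begin{equation}\label{eq:EL}
h''''-Ah''+\omega^4h=0,
\end{equation}
and define
\[
\mathcal D_s=h(s)\,\partial_q+h'(s)\,\partial_p+\big(h'''(s)-Ah'(s)\big)(q+\ell)-h''(s)\,p .
\]
A direct computation shows that $[\partial_s+\mathcal L,\mathcal D_s]=(h''''-Ah''+\omega^4h)(q+\ell)=0$. In the absence of a wall, $\mathcal D_s$ would therefore intertwine the semigroup. The next result says that the defect comes from the grazing point alone.

\begin{proposition}[Variation formula]\label{prop:var}
Let $\kappa=(2\pi)^{-1/2}$. For $f_0,f\in\mathcal C_c^\infty(D)$ and $t>0$,
\begin{equation}\label{eq:var}
\int_Df_0(Rz)\,\big(\mathcal D_0g_tf-g_t\mathcal D_tf\big)(z)\,\dd z=\kappa\int_0^th(s)\,n_s(f_0)\,n_{t-s}(f)\,\dd s .
\end{equation}
\end{proposition}

\begin{proof}
\step{1} Let $u(\sigma,z)=g_\sigma f(z)$, $G(s,z)=\mathcal D_su(t-s,z)$ and $\rho(s,z)=(g_sf_0)(Rz)$. Then $(\partial_s+\mathcal L)G=0$ and $\partial_s\rho=(-p\partial_q+\frac12\partial_p^2-V)\rho$, so that
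\[
\partial_s(\rho G)=-p\,\partial_q(\rho G)+\tfrac12\partial_p\big(G\,\partial_p\rho-\rho\,\partial_pG\big).
\]
Fix a smooth function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $r$ small, let
\[
I_r(s)=\int_D\chi(q/r^3)\,\rho G\,\dd z .
\]
By Lemmas~\ref{lem:interior} and~\ref{lem:wall} and the inequality $U+U\circ R\ge0$, all products of derivatives of $\rho$ and $G$ have Gaussian decay on $\{q\ge r^3\}$, locally uniformly in $s\in(0,t)$. We may thus integrate by parts. After the change of variables $z=\delta_ry$, with $y=(x,v)$, this gives
\begin{equation}\label{eq:flux}
I_r'(s)=\int v\,\chi'(x)\ r^{-1/2}\rho(s,\delta_ry)\ r^{5/2}G(s,\delta_ry)\,\dd y .
\end{equation}
By dominated convergence, $I_r(s)\to\int f_0(Rz)\mathcal D_0g_tf\,\dd z$ as $s\to0$. For the limit $s\to t$ we first move $\mathcal D_s$ onto $\chi\rho$. Using~\eqref{eq:sym}, we find that
\[
I_r(s)\longrightarrow\int_D\rho(t,\cdot)\,\mathcal D_tf\,\dd z=\int_Df_0(Rz)\,g_t\mathcal D_tf\,\dd z.
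\]
The left-hand side of~\eqref{eq:var} therefore equals $-\int_0^tI_r'(s)\dd s$ for every small $r$.

\step{2} We let $r\to0$ in~\eqref{eq:flux}. Let $u^r(\sigma,y)=r^{-1/2}u(\sigma,\delta_ry)$, with $x\in[1,2]$. We apply Lemma~\ref{lem:interior} at the point $\delta_ry$ with $\varrho=r/(8(1+|v|))$. In the corresponding cylinder, $q/r^3\in[\frac12,3]$ and $|p/r-v|\le1$. Lemma~\ref{lem:wall} then yields, uniformly in $\sigma,s\in(0,t)$ and in small $r$,
\[
|\partial_x^i\partial_v^ju^r(\sigma,y)|\le C(1+|v|)^{C}\ee^{-cv_-^3},\qquad r^{-1/2}|\rho(s,\delta_ry)|\le C(1+|v|)^{1/2}\ee^{-cv_+^3}.
\]
The integrand in~\eqref{eq:flux} is thus bounded by $C\one_{1\le x\le2}\,\ee^{-c|v|^3}$.

By Proposition~\ref{prop:corner}, $u^r(\sigma,y)\to H(y)n_\sigma(f)$ and $r^{-1/2}\rho(s,\delta_ry)\to H(Ry)n_s(f_0)$. Because of the derivative bounds, $H$ is smooth and the first convergence holds for derivatives as well. Hence $r^{5/2}G(s,\delta_ry)\to h(s)\,\partial_xH(y)\,n_{t-s}(f)$. Dominated convergence gives~\eqref{eq:var} with the constant
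\[
\kappa=-\int v\,\chi'(x)\,H(Ry)\,\partial_xH(y)\,\dd y,
\]
which does not depend on $\gamma,\omega,\ell$ or $h$.

\step{3} To compute $\kappa$, take $\gamma=\omega=\ell=0$, $h=1$ and $t=1$. Then~\eqref{eq:var} reads
\[
(\partial_q+\partial_{q'})\,g^0_1(z,z')=\kappa\int_0^1n^0_s(Rz)\,n^0_{1-s}(z')\,\dd s .
\]
Both sides are continuous on $D\times D$, by Proposition~\ref{prop:corner}(ii) and (iii). We set $z'=z$ and integrate over $D$. By Proposition~\ref{prop:corner}(ii), the right-hand side gives $\kappa$.

On the left-hand side we integrate first in $q$. As $q\to0$ with $p<0$, $g^0_1(z,z)\le C\,\PP^0_z(\tau>1/2)\to0$. By~\eqref{eq:sym}, $g^0_1(z,z)\to0$ for $p>0$ too. As $q\to\infty$, the bridge from $z$ to $z$ avoids the wall with probability tending to one, so that $g^0_1(z,z)\to\mathrm p^0_1(z,z)=\frac{\sqrt3}\pi\ee^{-6p^2}$. The integral of this function over $p\in\R$ is $(2\pi)^{-1/2}$.
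\end{proof}

\subsection{A closed equation for $k$}\label{sec:quad}

\begin{proposition}[Quadratic identity]\label{prop:quad}
Let $t>0$ and let $h$ solve~\eqref{eq:EL} with $h(0)=h(t)=0$. Then
\begin{equation}\label{eq:quad}
\kappa\ \fp\int_0^th(s)\,k(s)\,k(t-s)\,\dd s=\omega^4\ell\,k(t)\int_0^th(s)\,\dd s .
\end{equation}
\end{proposition}

\begin{proof}
Let $N_s=n_s\circ R$ and $N^0_s=n^0_s\circ R$. We compute both partial derivatives of $N_t$ from Proposition~\ref{prop:var}, and then write that the mixed derivatives agree near the grazing point.

\step{1} If $h$ solves~\eqref{eq:EL} and $h=h'=0$ at both $0$ and $t$, then integrating by parts gives
\[
0=\int_0^t\big((h'')^2+A(h')^2+\omega^4h^2\big)=\int_0^t(h''+\gamma h'+\omega^2h)^2,
\]
so that $h=0$. Solutions of~\eqref{eq:EL} are thus in bijection with the boundary data $(h(0),h'(0),h(t),h'(t))$. Let $h_0$ and $h_1$ be the solutions with data $(1,0,0,0)$ and $(0,1,0,0)$. The equation is invariant under $s\mapsto t-s$, so the solutions that vanish at $0$ and $t$ are spanned by $h_1$ and $h_1(t-\cdot)$. By the same change of variables in~\eqref{eq:quad}, it is enough to treat $h=h_1$.

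\step{2} Let $h\in\{h_0,h_1\}$. Choose $f\in\mathcal C_c^\infty(D)$ with $\int f\cdot(H\circ R)=1$, and apply~\eqref{eq:var} to $f_r=r^{-9/2}f\circ\delta_{1/r}$. By Proposition~\ref{prop:corner} and~\eqref{eq:sym}, as $r\to0$,
\[
g_tf_r\to N_t\ \text{ locally boundedly on }D,\qquad n_\sigma(f_r)\to k(\sigma),\qquad|n_\sigma(f_r)|\le C\sigma^{-5/2}.
\]
Since $h(t)=h'(t)=0$, the operator $\mathcal D_t$ is the multiplication by $h'''(t)(q+\ell)-h''(t)p$. Hence $g_t\mathcal D_tf_r\to\ell h'''(t)N_t$. Since $h(s)=O((t-s)^2)$, dominated convergence applies to the right-hand side of~\eqref{eq:var}. Finally, \eqref{eq:EL} gives
\[
(h'''-Ah')(0)-h'''(t)=\omega^4\int_0^th.
\]
Setting $m_j(s)=h_j(s)k(t-s)$, we obtain, in the sense of distributions on $D$,
\begin{align}
\partial_qN_t&=\kappa\int_0^tm_0(s)N_s\,\dd s-\Big(\omega^4\ell\int_0^th_0+L_0\Big)N_t,\label{eq:dq}\\
\partial_pN_t&=\kappa\int_0^tm_1(s)N_s\,\dd s-\Big(\omega^4\ell\int_0^th_1+L_1\Big)N_t,\label{eq:dp}
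\end{align}
where $L_0$ and $L_1$ are linear forms in $(q,p)$.

\step{3} Let $z$ range over a compact subset of $D$ and let $r\to0$. Proposition~\ref{prop:corner} gives, for $s\le t$,
\begin{equation}\label{eq:dom}
\big(N_s+N^0_s+s^{-1}|N_s-N^0_s|\big)(\delta_rz)\le Cr^{1/2}s^{-5/2}\ee^{-c(r^2/s)^3},
\end{equation}
and the bound on $N_s^0$ holds for all $s>0$. Moreover, $r^{-1/2}N_s(\delta_rz)\to H(z)k(s)$ and $r^{-1/2}N^0_s(\delta_rz)\to H(z)s^{-5/2}$. Since $k$ is locally Lipschitz, $m_0(s)=k(t)+O(s)$ and $m_1(s)=k(t)s+O(s^2)$ on $(0,t/2)$. On $(t/2,t)$, both functions are $O((t-s)^{-1/2})$.

Let $G_j(z)=\int_0^\infty s^jN^0_s(z)\,\dd s$ for $j=0,1$. By scaling, $\int_0^\infty s^jN^0_s(\delta_rz)\,\dd s=r^{2j-5/2}G_j(z)$. It follows from~\eqref{eq:dom} that
\[
\int_0^tm_0(s)N_s(\delta_rz)\,\dd s=r^{-5/2}k(t)G_0(z)+O(r^{-1/2}).
\]
For $m_1$, the function
\[
s\mapsto r^{-1/2}\big(\one_{s<t}\,m_1(s)N_s-k(t)\,sN^0_s\big)(\delta_rz)
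\]
is bounded by $Cs^{-1/2}$ on $(0,t/2)$, by $C(t-s)^{-1/2}$ on $(t/2,t)$, and by $Cs^{-3/2}$ on $(t,\infty)$. Its integral therefore converges, boundedly in $z$, to
\[
H(z)\int_0^\infty\big(\one_{s<t}\,m_1(s)k(s)-k(t)s^{-3/2}\big)\dd s=H(z)\ \fp\int_0^tm_1(s)k(s)\,\dd s .
\]

\step{4} Let $N^r=r^{-1/2}N_t\circ\delta_r$, and let $\Lambda$ be the left-hand side minus the right-hand side of~\eqref{eq:quad} for $h=h_1$. Inserting the expansions of Step~3 into~\eqref{eq:dq} and~\eqref{eq:dp}, we get, in $\mathrm L^1_{\rm loc}(D)$,
\[
\partial_qN^r=\kappa k(t)G_0+O(r^2),\qquad\partial_pN^r=\kappa k(t)G_1+r\Lambda H+o(r).
\]
Since $\partial_p\partial_qN^r=\partial_q\partial_pN^r$, we have in the sense of distributions
\[
\kappa k(t)\,(\partial_pG_0-\partial_qG_1)=r\Lambda\,\partial_qH+o(r).
\]
The left-hand side does not depend on $r$. It is therefore zero, and so is $\Lambda\,\partial_qH$. As $H(q,0)=q^{1/6}H(1,0)$ is not constant, we conclude that $\Lambda=0$.
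\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:volterra}}\label{sec:end}

\step{1} We first construct a solution. Let
\[
c(x)=\frac1{2\sqrt\pi}\ \fp\int_0^\infty\ee^{-xt}k(t)\,\dd t,\qquad K(t)=\ee^{\nu^2t}k(t).
\]
By Proposition~\ref{prop:corner}, $K=t^{-5/2}+O(t^{-1/2})$ near $0$, and $K$ grows at most exponentially. Since $\Gamma(-3/2)=4\sqrt\pi/3$, we have $c\in\mathcal A$.

For $\xi\in\{\alpha,\beta\}$, let $k_\xi=S_\xi k$. With $x'=x+\nu^2$ large and a hat denoting the Laplace transform,
\begin{equation}\label{eq:delta}
\Delta_\xi c(x)=-\frac1{2\sqrt\pi}\ \fp\int_0^\infty\ee^{-xt}k_\xi(t)\,\dd t=\sqrt{x'}-\frac{\widehat K_\xi(x')}{2\sqrt\pi}.
\end{equation}
As $K_\xi(t)=O(t^{1/2})$ near $0$, this equals $\sqrt{x'}+O(x^{-3/2})$ when $x\to+\infty$.

The characteristic roots of~\eqref{eq:EL} are $\pm\alpha\pm\beta$. Hence $h(s)=S_\alpha(s)S_\beta(t-s)$ is a solution. It vanishes at $0$ and $t$, and $\int_0^th=(S_\beta(t)-S_\alpha(t))/\omega^2$. Proposition~\ref{prop:quad} becomes
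\begin{equation}\label{eq:sonine}
\fp\int_0^tk_\alpha(s)\,k_\beta(t-s)\,\dd s=2\sqrt\pi\,\nu\,\big(k_\beta(t)-k_\alpha(t)\big),\qquad t>0 .
\end{equation}
The functions $k_\alpha$ and $k_\beta$ are locally Lipschitz on $(0,\infty)$ and equal to $t^{-3/2}+O(t^{-1/2})$ near $0$. Their finite parts are distributions supported in $[0,\infty)$, whose convolution coincides on $(0,\infty)$ with the left-hand side of~\eqref{eq:sonine}. As distributions on $\R$, the two sides of~\eqref{eq:sonine} thus differ by a distribution supported at $0$. Taking Laplace transforms, we find that
\[
\Delta_\alpha c\,\Delta_\beta c+\nu\,(\Delta_\beta c-\Delta_\alpha c)
\]
is a polynomial. By~\eqref{eq:delta}, it equals $x+\nu^2+O(1/x)$ at $+\infty$, so it is $x+\nu^2$. This is~\eqref{eq:main}.

\step{2} We turn to uniqueness. Any $c\in\mathcal A$ is associated with the function $K=t^{-5/2}+2\sqrt\pi\,\ee^{\nu^2t}u$, and $\Delta_\xi c$ is then given by the last expression in~\eqref{eq:delta}. Equation~\eqref{eq:main} is therefore equivalent to
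\[
\widehat K_\alpha+\widehat K_\beta=\frac1{\sqrt{x'}}\Big(\frac{\widehat K_\alpha\widehat K_\beta}{2\sqrt\pi}+\nu\,(\widehat K_\alpha-\widehat K_\beta)\Big),
\]
which is the Laplace transform of~\eqref{eq:volterra}. In particular, the continuous function $K$ of Step~1 solves~\eqref{eq:volterra}.

Let $K$ and $\widetilde K$ be two solutions in the class of Theorem~\ref{thm:volterra}, and let $d(t)=t|K(t)-\widetilde K(t)|$. On a bounded interval, $d$, $K_\xi$ and $\widetilde K_\xi$ are bounded, $|K_\xi-\widetilde K_\xi|\le Cd$, and $(S_\alpha+S_\beta)/t$ is bounded below. Subtracting the two equations gives $d\le C\,t^{-1/2}*d$, so $d=0$ by iteration. This proves uniqueness in both theorems. The positivity and the asymptotics of $K$ come from Proposition~\ref{prop:corner}, which completes the proof of Theorem~\ref{thm:volterra}.

\step{3} By Proposition~\ref{prop:corner}(iv), $c$ is meromorphic in $\{\operatorname{Re}x>-\beta-\lambda_1\}$. Its only pole there is $-\beta-\lambda_0$, which is simple with a positive residue. We rewrite~\eqref{eq:main} as
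\[
c(x-\beta)=c(x+\beta)-2\beta\Big(\nu+\frac x{\Delta_\alpha c(x)+\nu}\Big).
\]
If $c$ is meromorphic in $\{\operatorname{Re}x>x_0\}$, this formula extends it to $\{\operatorname{Re}x>x_0-(\beta-\operatorname{Re}\alpha)\}$. Since $\operatorname{Re}\alpha<\beta$, $c$ extends to $\mathbb C$, and (i) is proved.

For the same reason, $\Delta_\alpha c$ is analytic on $[-\lambda_0,\infty)$, whereas $\Delta_\beta c$ is analytic on $(-\lambda_0,\infty)$ and has a pole at $-\lambda_0\ne0$. By~\eqref{eq:main}, $\Delta_\alpha c+\nu$ vanishes at $-\lambda_0$, and its only possible zero in $(-\lambda_0,\infty)$ is $0$.

To exclude this point, note that $k_\beta>0$. By the first identity in~\eqref{eq:delta}, which holds for $\xi=\beta$ and all $x>-\lambda_0$, the function $\Delta_\beta c$ increases from $-\infty$ to $+\infty$ on $(-\lambda_0,\infty)$. Thus $\Delta_\beta c-\nu$ has a zero there, which must be $0$ by~\eqref{eq:main}. The right-hand side of~\eqref{eq:main} has a simple zero at $0$, so $\Delta_\alpha c(0)+\nu\neq0$. This proves (ii). \qed

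\end{document}
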